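\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\begin{document}
\title{\normalsize NONCOMMUTING SPATIAL THETA-CURVES\\ AND TRIANGULAR MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-15mm}
{\small
\begin{quote}
\begin{center}A{\sc bstract}\end{center}
Yasuhara proved, by a computer calculation of a quantum invariant, that
the group of $C_k$-equivalence classes of spatial $\theta$-curves is
nonabelian for $k\geq 12$. We give a short proof by hand, valid for all
$k\geq 9$. Two explicit $\theta$-curves are colored by $4\times 4$
triangular matrices, and one matrix entry tells their two vertex connected
sums apart. The only topological tools are van Kampen's theorem and the
Wirtinger presentation. The corresponding statement for $m$-string links,
$m\geq 2$, follows.
\end{quote}}

\bigskip\noindent
{\bf 1. $C_k$-moves and vertex connected sums of spatial $\theta$-curves}

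\medskip
We work in the piecewise linear category. A {\it trivial tangle} in a
$3$-ball $B$ is a finite union of disjoint proper arcs, all lying on one
properly embedded disk. A {\it local move} $(T_1,T_2)$ consists of two
trivial tangles whose arcs are matched in pairs with the same endpoints. It
is {\it Brunnian} if the removal of any one matched pair leaves two tangles
that are ambient isotopic relative to $\partial B$.

Habiro's {\it $C_k$-moves} \cite{Hab} can be defined by induction. The
$C_1$-move is the crossing change. To get a $C_{k+1}$-move, choose a matched
pair in a $C_k$-move, and replace each of its arcs by two hooked arcs inside
a tubular neighborhood, the two neighborhoods being framed alike. We need
only the following direct consequence of the definition, which is recorded
in \cite[Section 1]{TY}.
\begin{center}
$(*)$\quad {\it A $C_k$-move is a Brunnian local move with $k+1$ arcs.}
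\end{center}

Let $\theta$ be the graph with vertices $v_1,v_2$ and three edges
$e_1,e_2,e_3$ directed from $v_1$ to $v_2$. A {\it spatial $\theta$-curve}
is an embedding of $\theta$ in the oriented $S^3$. Two of them are {\it
$C_k$-equivalent} if they are connected by ambient isotopies and $C_k$-moves
performed in balls that miss the vertices. The {\it vertex connected sum}
$f\# g$ is formed by deleting small balls about $f(v_2)$ and $g(v_1)$ and
gluing what remains, edge to corresponding edge. With this operation the
$C_k$-equivalence classes make up a group $G_k$ \cite[Theorem 1.2]{Yas}.

A $2$-string link $L\subset{\mathbb R}^2\times[0,1]$ determines a spatial
$\theta$-curve $\widehat L$. Regard its strings as $e_1$ and $e_2$, add
$\{\infty\}\times[0,1]\subset S^2\times[0,1]$ as $e_3$, and cone off the
bottom and top spheres to $v_1$ and $v_2$. Stacking of string links then
becomes the vertex connected sum, and the complement of $\widehat L$
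deformation retracts to that of $L$.

For $n\geq 1$, let $L_n$ be the $2$-string link in Fig.~1.1. Reading upward,
we start with two strands, create two more on their right by a minimum, give
the first three strands $n$ right-handed full twists, give the last two one
left-handed full twist, and join the middle two by a maximum. Put
$f_n=\widehat L_n$.

\begin{center}
\begin{tikzpicture}[scale=.8,thick]
\draw[->] (0,0)--(0,5.7);
\draw[->] (1,0)--(1,3.8) arc (180:0:.5) -- (2,.9) arc (180:360:.5)
 -- (3,4) .. controls (3,5.1) and (1,4.6) .. (1,5.7);
\draw[fill=white] (-.3,1.5) rectangle (2.3,2.3);
\node at (1,1.9) {$n$};
\draw[fill=white] (1.7,2.7) rectangle (3.3,3.5);
\node at (2.5,3.1) {$-1$};
\node[below] at (0,0) {$x$};
\node[below] at (1,0) {$y$};
\node[right] at (3,1) {$z$};
\end{tikzpicture}

Fig. 1.1
\end{center}

\noindent
{\bf Theorem 1.1.} {\it If $k\geq 9$, then $f_1\# f_2$ and $f_2\# f_1$ are
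not $C_k$-equivalent. Hence $G_k$ is nonabelian for every $k\geq 9$.}

\medskip\noindent
{\bf Corollary 1.2.} {\it The group of $C_k$-equivalence classes of
$m$-string links is nonabelian for every $m\geq 2$ and $k\geq 9$.}

\medskip
For $k\geq 12$ these results are due to A.~Yasuhara \cite[Theorem 1.8 and
the remarks after it]{Yas}. He passes through disk/band surfaces to a pair
of mutant knots, and separates the knots by a computer calculation of a
quantum $sl_4$ invariant. J.-B.~Meilhan and Yasuhara \cite[Theorem 1.2]{MY}
later showed that the group of $2$-string links is abelian for $k\leq 6$ and
nonabelian for $k\geq 8$. Their proof of the latter uses claspers, the
Kontsevich integral, and a theorem of S.~Duzhin and M.~Karev \cite{DK} that
two particular Jacobi diagrams do not commute. None of these tools is needed
here.

\medskip\noindent
{\bf Remarks.}
(1) Our invariant is a matrix form of the Artin representation of string
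links on nilpotent quotients of a free group \cite{HL}, which encodes
Milnor's invariants \cite{Mil}. Lemma 2.1 is a version of the known
invariance of these under $C_k$-moves \cite[Section 7]{Hab}, and the
iteration in Lemma 2.2 goes back to \cite{Mil}. Milnor's invariants have been
used to detect noncommutativity before. Meilhan and Yasuhara found by computer that the
group of $2$-string links modulo $C_k$-moves and concordance is nonabelian
for $k\geq 9$ \cite[Theorem 1.8]{MY}. A.~Di Prisa and G.~Framba \cite{DF}
deduced from a theorem of F.~Brown that the concordance group of $2$-string
links is not solvable. What we add is a choice of examples and matrices for
which the whole calculation takes a page.

(2) The examples were suggested by the infinite cyclic cover of the
complement of the first string, as in the $\eta$-function of S.~Kojima and
M.~Yamasaki \cite{KY}. There $L_n$ links the $i$-th and $(i+n)$-th lifts of
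the second string, so $L_1$ and $L_2$ resemble two generators of a pure braid
group. The nonzero number at the end of our proof reflects Y.~Ihara's nonzero
bracket of derivations of degrees $3$ and $5$ \cite{Iha}. Neither observation
is used below.

(3) We do not recover the case $k=8$ of \cite[Theorem 1.2]{MY}. No
concordance invariant, and in particular no Milnor invariant, can do so,
because $2$-string links commute modulo $C_8$-moves and concordance
\cite[Theorem 1.8]{MY}.

\bigskip\noindent
{\bf 2. Colorings of spatial $\theta$-curves}

\medskip
Let $R={\mathbb Q}[\varepsilon]/(\varepsilon^{10})$, and let $\Gamma$ be the
group of upper triangular $4\times 4$ matrices over $R$ that are congruent to
the identity $I$ modulo $\varepsilon$. Conjugation of a pair of group
elements always means simultaneous conjugation.

A {\it coloring} of a spatial $\theta$-curve $f$ is a homomorphism
$\pi_1(S^3-f(\theta))\rightarrow\Gamma$. On a small sphere about $f(v_i)$,
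join the points of $e_1$ and $e_2$ by an arc that misses $e_3$. Starting from
the middle of this arc and running along it to either end, we obtain a pair
of oriented meridians of $e_1$ and $e_2$. On a sphere with three marked
points such an arc is unique up to isotopy, so this {\it meridian pair at
$v_i$} is well defined up to conjugation.

We say that $f$ {\it carries} $(x,y)\in\Gamma^2$ to $(x',y')\in\Gamma^2$ if
some coloring sends the meridian pair at $v_1$ to a conjugate of $(x,y)$, and
the one at $v_2$ to a conjugate of $(x',y')$. This relation depends only on
the ambient isotopy class of $f$.

\medskip\noindent
{\bf Lemma 2.1.} {\it Let $f$ and $g$ be $C_k$-equivalent, where $k\geq 9$.
If $f$ carries $(x,y)$ to $(x',y')$, then so does $g$.}

\medskip\noindent
{\bf Proof.} By $(*)$ we may assume that $f$ and $g$ differ only in a ball
$B$, which they meet in the tangles $T_1$ and $T_2$ of a Brunnian local move
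with $s\geq 10$ arcs. The tangles are trivial, so the maps
\[ j_i:\pi_1(\partial B-\partial T_i)\longrightarrow\pi_1(B-T_i)\qquad(i=1,2)\]
are onto, and $\pi_1(B-T_1)$ is free on meridians $m_1,\dots,m_s$, one for
each arc. Note that $j_1$ and $j_2$ have the same domain.

Let $\rho$ be a coloring of $f$, and let $w\in\ker j_2$. Since the move is
Brunnian, $j_1(w)$ becomes trivial when any one arc of $T_1$ is removed, that
is, when any one $m_i$ is set equal to $1$. Expand $j_1(w)$ as a power series
in noncommuting variables $A_1,\dots,A_s$ by substituting
\[ m_i=1+A_i,\qquad m_i^{-1}=1-A_i+A_i^2-\cdots. \]
The series becomes $1$ when any one $A_i$ is set equal to $0$. Hence each of
its nonconstant terms contains all $s\geq 10$ variables. Now put
$A_i=\rho(m_i)-I$. These matrices are divisible by $\varepsilon$, and so
$\rho(j_1(w))=I$.

Thus $\rho\circ j_1$ factors through $j_2$. By van Kampen's theorem, the
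restriction of $\rho$ to the outside of $B$ extends to a coloring of $g$.
Both meridian pairs lie outside $B$, so their images are unchanged. $\Box$

\medskip
To find the colorings of $\widehat L$, we label each strand of a diagram of
$L$, at each height, by the image of the loop that passes behind it from left
to right. The Wirtinger relations then take the following form. The two
labels at a maximum or minimum are inverse to each other. Going upward
through a right-handed full twist of adjacent strands replaces each of their
labels $a$ by $pap^{-1}$, where $p$ is the product of these labels from left
to right. A left-handed full twist replaces $a$ by $p^{-1}ap$. The bottom and
top labels are the images of the meridian pairs at $v_1$ and $v_2$.

\medskip\noindent
{\bf Lemma 2.2.} {\it For any $x,y\in\Gamma$, the diagram of $L_n$ has
exactly one coloring with bottom labels $(x,y)$. Its top labels are
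\[ \Phi_n(x,y)=(u^nxu^{-n},\ \lambda y\lambda^{-1}),\qquad
 \lambda=z^{-1}z_+z_-, \]
where $u,z,z_+,z_-\in\Gamma$ are determined by}
\begin{equation}\tag{2.1}
u=xyz^{-1},\qquad z_\pm=u^{\pm n}zu^{\mp n},\qquad z=z_-\,y\,z_-^{-1}.
\end{equation}

\noindent
{\bf Proof.} Just above the minimum the labels are $(x,y,z^{-1},z)$ for some
$z\in\Gamma$. Define $u$ and $z_\pm$ by the first two formulas of (2.1).
Above the first box the labels are $(u^nxu^{-n},u^nyu^{-n},z_+^{-1},z)$, and
above the second they are
\[ (u^nxu^{-n},\ \ u^nyu^{-n},\ \ z^{-1}z_+^{-1}z,\ \ z^{-1}z_+zz_+^{-1}z). \]
The maximum imposes $u^nyu^{-n}=z^{-1}z_+z$. Conjugated by $u^{-n}$, this
reads $y=z_-^{-1}zz_-$, which is the last equation of (2.1). It turns the
fourth label into $\lambda y\lambda^{-1}$.

It remains to see that the map $z\mapsto z_-yz_-^{-1}=I+z_-(y-I)z_-^{-1}$ has
exactly one fixed point in $\Gamma$. As $y-I$ is divisible by $\varepsilon$,
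this map sends matrices congruent modulo $\varepsilon^j$ to matrices
congruent modulo $\varepsilon^{j+1}$. Its ninth iterate is therefore
constant, and the constant value is the unique fixed point. $\Box$

\medskip
By uniqueness, $\Phi_n$ commutes with conjugation. Stacking the diagrams, we
see that $f_1\# f_2$ carries $(x,y)$ to the conjugates of
$\Phi_2\Phi_1(x,y)$ and to nothing else. The same holds for $f_2\# f_1$ and
$\Phi_1\Phi_2(x,y)$.

\bigskip\noindent
{\bf 3. Triangular matrices and noncommutativity}

\medskip
Put $t=1+\varepsilon$ and $c_j=t^j+t^{-j}$. For $q,r\in\varepsilon R$, let
\[
X=\begin{pmatrix}1&0&0&0\\0&t&0&0\\0&0&t^2&0\\0&0&0&t^4\end{pmatrix},\qquad
Y(q,r)=\begin{pmatrix}1&\varepsilon&0&r\\0&1&\varepsilon&q\\
0&0&1&\varepsilon\\0&0&0&1\end{pmatrix}.
\]
By the {\it superdiagonal} of a matrix we mean its entries $(1,2)$, $(2,3)$
and $(3,4)$.

\medskip\noindent
{\bf Lemma 3.1.} {\it Distinct pairs of the form $(X,Y(q,r))$ are not
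conjugate in $\Gamma$.}

\medskip\noindent
{\bf Proof.} Suppose that $\gamma\in\Gamma$ commutes with $X$ and conjugates
$Y=Y(q,r)$ to $Y'=Y(q',r')$. Any two diagonal entries of $X$ differ by
$\varepsilon$ times a unit, so $\varepsilon\gamma$ is diagonal. Comparing
superdiagonals in $\gamma(Y-I)=(Y'-I)\gamma$, we find that
$\varepsilon\gamma$ is a scalar matrix. Since $Y-I$ is divisible by
$\varepsilon$, it commutes with $\gamma$. Hence $Y'=Y$. $\Box$

\medskip\noindent
{\bf Lemma 3.2.} {\it Let $a_n=\varepsilon^2(c_n-c_{2n})$ and
$b_n=\varepsilon(c_n-c_{3n})$. There is $d_n\in\varepsilon R$, independent of
$q$ and $r$, such that $\Phi_n(X,Y(q,r))$ is conjugate to}
\[ (X,\ Y(q+a_n,\ r+b_nq+d_n)). \]

\noindent
{\bf Proof.} We use three normal subgroups $U\supset V\supset Z$ of $\Gamma$.
The group $U$ consists of the matrices with all diagonal entries $1$, the
group $V$ of those in $U$ with zero superdiagonal, and $Z$ of those that
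differ from $I$ only in the entry $(1,4)$. Superdiagonals add under
multiplication in $U$, so $U/V$ is abelian. Moreover $V/Z$ is central in
$U/Z$.

Apply Lemma 2.2 with $x=X$ and $y=Y(q,r)$. Conjugating $\Phi_n(X,y)$ by
$X^nu^{-n}$ gives $(X,y')$, where
\[ y'=\mu y\mu^{-1},\qquad \mu=(X^nu^{-n})\,z^{-1}z_+z_-. \]

First we work modulo $V$. The matrices $z$ and $z_\pm$ are conjugates of $y$,
so they lie in $U$. Then (2.1) gives
\[ z\equiv y,\qquad u\equiv X,\qquad z_\pm\equiv X^{\pm n}yX^{\mp n}
 \pmod V. \]
In particular these classes do not depend on $q$ or $r$, and the four factors
of $\mu$ lie in $U$. Conjugation by $X$ multiplies the entry $(i,j)$ by
$X_{ii}/X_{jj}$. Adding superdiagonals, we get
\begin{equation}\tag{3.1}
\mu_{12}=\mu_{23}=\varepsilon(c_n-1),\qquad \mu_{34}=\varepsilon(c_{2n}-1).
\end{equation}

Next we work modulo $Z$. Let a bar denote the value of a matrix at $q=r=0$.
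Let $E$ be the matrix unit in position $(2,4)$, and put $h=I+qE\in V$. Then
$y\equiv\bar yh$. Since $V/Z$ is central in $U/Z$, and since
$z_-\in\bar z_-V$ and $u\in XV$, the equations (2.1) give in turn
\[ z\equiv\bar zh,\qquad u\equiv\bar u,\qquad
 z_\pm\equiv\bar z_\pm\,X^{\pm n}hX^{\mp n}=\bar z_\pm(I+t^{\mp 3n}qE)
 \pmod Z. \]
Hence $\mu\equiv\bar\mu\,(I+(c_{3n}-1)qE)$ modulo $Z$, and so
\begin{equation}\tag{3.2}
\mu_{13}=\bar\mu_{13},\qquad \mu_{24}=\bar\mu_{24}+(c_{3n}-1)q.
\end{equation}

Finally, $y'$ lies in $U$ and has the same superdiagonal as $y$. Compare the
entries $(1,3)$, $(2,4)$ and $(1,4)$ in $y'\mu=\mu y$, in this order. By
(3.1) and (3.2),
\begin{align*}
y'_{13}&=\varepsilon(\mu_{12}-\mu_{23})=0,\\
y'_{24}&=q+\varepsilon(\mu_{23}-\mu_{34})=q+a_n,\\
y'_{14}&=r+\mu_{12}q+\varepsilon(\mu_{13}-\mu_{24})
 =r+b_nq+\varepsilon(\bar\mu_{13}-\bar\mu_{24}).
\end{align*}
The lemma follows with $d_n=\varepsilon(\bar\mu_{13}-\bar\mu_{24})$. $\Box$

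\medskip\noindent
{\bf Proof of Theorem 1.1.} By Lemma 3.2, $\Phi_2\Phi_1$ and $\Phi_1\Phi_2$
send $(X,Y(0,0))$ to conjugates of
\[ (X,\ Y(a_1+a_2,\ d_1+d_2+b_2a_1))\quad\mbox{and}\quad
 (X,\ Y(a_1+a_2,\ d_1+d_2+b_1a_2)), \]
respectively. If $f_1\# f_2$ and $f_2\# f_1$ were $C_k$-equivalent for some
$k\geq 9$, these two pairs would be conjugate by Lemma 2.1. Lemma 3.1 would
then give $b_1a_2=b_2a_1$. But $c_{2j}=c_j^2-2$ and
$c_j\equiv 2+j^2\varepsilon^2\pmod{\varepsilon^3}$, so that in $R$
\begin{align*}
b_1a_2-b_2a_1
&=\varepsilon^3\{(c_1-c_3)(c_1^2-c_2^2)-(c_1^2-c_3^2)(c_1-c_2)\}\\
&=\varepsilon^3(c_1-c_2)(c_1-c_3)(c_2-c_3)\\
&=(-3)(-8)(-5)\,\varepsilon^9\neq 0.\qquad\Box
\end{align*}

\noindent
{\bf Proof of Corollary 1.2.} Add $m-2$ trivial strings to $L_1$ and $L_2$,
and suppose that the resulting string links commute up to $C_k$-equivalence.
By $(*)$, deleting the added strings turns each $C_k$-move into a $C_k$-move
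or an isotopy. So $L_1L_2$ and $L_2L_1$ are $C_k$-equivalent, and hence so
are $f_1\# f_2$ and $f_2\# f_1$. For $k\geq 9$ this contradicts Theorem 1.1.
$\Box$

\end{document}
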